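\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\s}{\Sigma}
\newcommand{\sd}{\Sigma^{\downarrow}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Horseshoes near T-chains]{Horseshoes near T-chains in $3D$ Filippov Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomide and Teixeira showed that if the two invariant cones of a stable T-singularity meet transversally, then the first return map of the Filippov system has a Smale horseshoe whose orbits do not slide. We give a short proof of their theorem. One quadrant between the invariant manifolds of the return map consists of crossing points, and a sign argument keeps the horseshoe in that quadrant. The horseshoe itself comes from the contraction principle. The proof applies to $C^1$ vector fields and to any finite number of connections.
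\end{abstract}

\maketitle

\section{Introduction}

A piecewise smooth dynamical system obeys different laws on the two sides of a switching manifold $\s=f^{-1}(0)$:
\[
Z(p)=\begin{cases} X(p), & f(p)>0,\\ Y(p), & f(p)<0.\end{cases}
\]
Under Filippov's convention \cite{F}, an orbit that reaches $\s$ may cross it or slide along it. In dimension $3$, the crossing and sliding regions meet generically at points where both fields are tangent to $\s$. Such a point is a T-singularity when both tangencies are invisible folds.

Teixeira \cite{T} studied these points through a return map which is a product of two involutions. Jeffrey and Colombo \cite{JC,CJ} described the pair of invariant cones, or nonsmooth diabolo, that they may carry. Gomide and Teixeira characterized the structurally stable T-singularities in \cite{GT}. In \cite{Chains} they proved that a transverse intersection of the two cones produces a horseshoe of crossing orbits.

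The difficulty in that theorem is that the saddle of the return map lies on the boundary of the sliding region. A horseshoe for the map might therefore describe concatenations of arcs that are not solutions of $Z$. For the same reason, the recent homoclinic theorems of Buzzi, Santana and Silva \cite{BSS}, which assume the absence of sliding, do not settle the question. The proof in \cite{Chains} (we refer to the arXiv version) extends the return map along an invariant cylinder and invokes the Birkhoff--Smale theorem. To exclude sliding, it then builds a horseshoe a second time: it determines the intersection pattern of the invariant manifolds, divides $\s$ into four regions, and follows the strips of a square with the $\lambda$-lemma.

Our aim is to replace this analysis by a sign argument. Take the stable and unstable manifolds of the saddle as the $x$- and $y$-axes. With suitable orientations, the quadrant $x,y\geq0$ consists of crossing points, apart from its vertex. An orbit that follows the connections arrives near the saddle with $x>0$ and departs with $y>0$. The local map preserves both signs, so the orbit stays in the quadrant in between and never slides.

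We also construct the horseshoe, since it must contain points of all the connections at once. No homoclinic theorem, $\lambda$-lemma or linearization is invoked. The tools are the stable manifold theorem, the implicit function theorem, the contraction principle and the cone criterion for hyperbolicity. The construction is the classical one of Smale \cite{Sm}, written with the boundary value problem and cross form due to Shilnikov \cite{Sh}. From \cite{Chains} we keep two ideas: that transverse cones give transverse homoclinic points, and that the horseshoe should be sought outside the cones. What we add is the sign argument and the resulting short proof.

Section \ref{basic} fixes the terminology, and Section \ref{setting} states the hypotheses and the theorem. The proof is in Section \ref{proof}, and Section \ref{further} contains closing comments.

\section{Basic Concepts}\label{basic}

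Let $M\subset\mathbb{R}^3$ be open and let $f:M\to\mathbb{R}$ be smooth, with $0$ as a regular value. Put $M^\pm=\{\pm f>0\}$. Throughout, $Z=(X,Y)$ is a pair of $C^r$ vector fields with $r\geq1$. Write $Xf=\langle X,\nabla f\rangle$ and $S_X=\{p\in\s;\ Xf(p)=0\}$, and likewise for $Y$. The \textbf{crossing region} and its downward part are the open sets
\[
\s^c=\{p\in\s;\ Xf(p)\,Yf(p)>0\},\qquad \sd=\{p\in\s;\ Xf(p)<0,\ Yf(p)<0\}.
\]
A \textbf{crossing orbit} is a concatenation of arcs of $X$ in $\overline{M^+}$ and of $Y$ in $\overline{M^-}$ that meets $\s$ only in $\s^c$. Filippov solutions are unique along it. A point $p_0\in\s$ is a \textbf{T-singularity} if $Xf=Yf=0$, $X^2f<0<Y^2f$ and $S_X\pitchfork S_Y$ at $p_0$.

\subsection{The first return map}
Suppose that $p\in\s$ is an endpoint of an arc of $X$ which has its interior in $M^+$ and is transverse to $\s$ at both ends. Let $\Phi_X(p)$ be the other endpoint. If $Xf(p)=0>X^2f(p)$, let $\Phi_X(p)=p$. Denoting the flow of $X$ by $\varphi^t$, in both cases the flight time is a simple zero of the $C^1$ function
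\[
t\longmapsto f(\varphi^t(p))/t=\int_0^1Xf(\varphi^{st}(p))\,ds .
\]
By the implicit function theorem, $\Phi_X$ is a $C^1$ involution of an open subset of $\s$. It fixes the points of $S_X$ in its domain and reverses the sign of $Xf$. Define $\Phi_Y$ in the same way with arcs of $Y$ in $M^-$.

The \textbf{first return map} is $\Phi=\Phi_X\circ\Phi_Y$. It is an injective local diffeomorphism, and its iterates are taken wherever they are defined. Successive downward crossings of a crossing orbit are successive iterates of $\Phi$. The converse also holds.

\begin{lemma}\label{cross}
If $p$ and $\Phi(p)$ lie in $\sd$, then a crossing orbit runs from $p$ to $\Phi(p)$.
\end{lemma}

\begin{proof}
Let $w=\Phi_Y(p)=\Phi_X(\Phi(p))$. Since $Yf(p)<0$, the arc of $Y$ runs from $p$ to $w$, and $Yf(w)>0$. Since $Xf(\Phi(p))<0$, the arc of $X$ runs from $w$ to $\Phi(p)$, and $Xf(w)>0$. Thus $w\in\s^c$.
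\end{proof}

\subsection{Horseshoes}
We use the maximum norm and its operator norm, and write $z=(x,y)$, $z'=(x',y')$. A planar map $G$ has \textbf{cross form} $P$ on a set $H$ if
\[
z\in H\ \text{ and }\ G(z)=z'\quad\Longleftrightarrow\quad (x,y')\in\operatorname{Dom}P\ \text{ and }\ (x',y)=P(x,y').
\]
By the implicit function theorem, a $C^1$ map has a $C^1$ cross form near any point where $\partial y'/\partial y\neq0$.

\begin{definition}\label{hs}
An injective local diffeomorphism $F$ has a \textbf{Smale horseshoe} on the square $\Delta=[-\delta,\delta]^2$ if there are disjoint sets $H_0,\dots,H_m\subset\Delta$, $m\geq1$, on which $F$ has $C^1$ cross forms $P_i:\Delta\to\operatorname{int}\Delta$ with $\|DP_i\|\leq1/2$. Its \textbf{invariant set} is $\Lambda=\bigcap_{j\in\Z}F^{-j}(H_0\cup\dots\cup H_m)$.
\end{definition}

This gives the usual picture of strips and cones (\cite[Chapter III]{Mo}, \cite[Section 6.5]{KH}). Indeed, $z\mapsto(x,y')$ maps $H_i$ diffeomorphically onto $\Delta$. So $H_i$ is a compact horizontal strip across $\Delta$ and a component of $\Delta\cap F^{-1}(\Delta)$, and $F$ maps it onto a vertical strip, respecting horizontal and vertical sides. Tangent vectors satisfy
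\[
\max(|\dot x'|,|\dot y|)\leq\tfrac12\max(|\dot x|,|\dot y'|).
\]
Hence $DF$ preserves the cone $|\dot x|\leq|\dot y|$ and $DF^{-1}$ preserves the cone $|\dot y'|\leq|\dot x'|$, each expanding its cone by a factor of at least $2$. A compact invariant set with such cones is hyperbolic \cite[Section 6.4]{KH}.

Finally, the orbits with itinerary $\sigma\in\{0,\dots,m\}^{\Z}$ are the solutions of $(x_{j+1},y_j)=P_{\sigma_j}(x_j,y_{j+1})$, $j\in\Z$. This is a fixed point equation for a contraction of $\Delta^{\Z}$, so it has exactly one solution. The itinerary map is thus a continuous bijection on the compact set $\Lambda$, and it conjugates $F|_\Lambda$ to the full shift.

\section{Setting the Problem and Main Result}\label{setting}

\subsection{T-chains}
A T-singularity $p_0$ is a fixed point of $\Phi$. It is \textbf{stable} if it is a hyperbolic saddle whose local invariant manifolds $W^s$ and $W^u$ lie in $\s^c\cup\{p_0\}$. The crossing orbits through $W^s\cap\sd$ and $W^u\cap\sd$ sweep out the cones $W^s_{\rm cross}$ and $W^u_{\rm cross}$ of the diabolo. Orbits of the first cone tend to $p_0$ in forward time, and those of the second in backward time. A \textbf{T-chain} consists of $p_0$ and a crossing orbit that tends to $p_0$ in both time directions.

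\subsection{Robustness Conditions}
For $\star=u,s$, let $\tau^\star$ be a section near $p_0$ that cuts $W^\star_{\rm cross}$ in a closed curve $\C^\star$, smooth outside $\s$, and is transverse to the flow of $Z$ along that curve. The hypotheses of \cite{Chains} are the following.

\begin{itemize}
\item[$(TC_1)$] The point $p_0$ is a stable T-singularity.
\item[$(TC_2)$] Crossing orbits define a transition diffeomorphism from a neighborhood of $\C^u$ in $\tau^u$ into $\tau^s$. The image of $\C^u$ is denoted by $\widehat{\C^u}$.
\item[$(TC_3)$] The orbits from $\C^u$ to $\widehat{\C^u}$ fill a cylinder, which meets $\s$ in two curves that continue $W^u$ and $W^s$ and are visited alternately.
\item[$(R)$] The curves $\C^s$ and $\widehat{\C^u}$ meet in an even number $m\geq2$ of points $q_1,\dots,q_m$. These lie outside $\s$, and the intersections are transverse.
\end{itemize}

Each $q_i$ lies on a T-chain $\gamma_i$. These chains are distinct, since an orbit of the stable cone meets the closed transversal $\C^s$ only once.

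\subsection{Main Result}
The following is the main theorem of \cite{Chains}, where it is written for $m=2$.

\begin{mtheorem}\label{A}
Let $Z$ satisfy $(TC)$ and $(R)$, and let $U$ be any neighborhood of $p_0$ in $\s$. Then:
\begin{enumerate}
\item Some iterate $\Phi^n$ has a Smale horseshoe on a square $\Delta\subset U$.
\item Its hyperbolic invariant set $\Lambda$ contains a point of $\gamma_i\cap\s^c$ for every $i=1,\dots,m$.
\item The orbit of $Z$ through any point of $\Lambda\setminus\{p_0\}$ is a crossing orbit.
\end{enumerate}
\end{mtheorem}

\begin{remark}
The point $p_0\notin\s^c$ has to be excepted in (3), although \cite{Chains} does not say so: every compact invariant set that satisfies (2) contains it. Likewise, an orbit that tends to $p_0$ is regarded as ending there, as in the definition of a T-chain. To avoid both conventions, discard the strip $H_0$ of the construction below. The strips $H_1,\dots,H_m$ form a horseshoe all of whose orbits are crossing orbits defined for all times.
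\end{remark}

\begin{remark}
In \cite{Chains} the return map is restricted to a neighborhood of $p_0$ and of the two curves in $(TC_3)$. Our proof uses $\Phi$ only on arbitrarily small neighborhoods of $p_0$ and of finitely many points of the chains, so it applies to that restriction too.
\end{remark}

The consequences drawn in \cite{Chains} follow at once.

\begin{mtheorem}\label{B}
Under the same hypotheses, $Z$ has infinitely many closed crossing orbits of saddle type, infinitely many non-closed crossing orbits, and a crossing orbit whose intersection with $\Lambda$ is dense in $\Lambda$.
\end{mtheorem}

\begin{proof}
Apply Theorem \ref{A}(3) to the nonconstant periodic itineraries, to the nonperiodic ones, and to one that contains every finite word. The first class is infinite and consists of saddles, and a closed crossing orbit meets $\s$ in a finite set. The second class is uncountable, and any crossing orbit meets $\s$ in a countable set.
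\end{proof}

\section{Proof of Theorem \ref{A}}\label{proof}

\noindent\textbf{Step 1: A quadrant of crossing points.}

\begin{lemma}\label{quad}
There are $C^1$ coordinates $(x,y)$ on $\s$, centered at $p_0$, in which $W^s$ is the $x$-axis, $W^u$ is the $y$-axis, and $D\Phi(0)=\operatorname{diag}(\mu,\lambda)$ with $0<\mu<1<\lambda$. Moreover, $Xf$ and $Yf$ are negative on $Q=\{x\geq0,\ y\geq0\}\setminus\{0\}$ and positive on $-Q$.
\end{lemma}

\begin{proof}
Straighten $W^s$ and $W^u$. Each of $\Phi_X$, $\Phi_Y$ conjugates $\Phi$ to $\Phi^{-1}$, so it exchanges the two axes. The set $S_X$ is a regular level curve of $Xf|_\s$, because $X^2f(p_0)\neq0$. Its tangent line is fixed by $D\Phi_X(0)$, so it is neither axis. Thus both partial derivatives of $Xf$ at $0$ are nonzero, and the same holds for $Yf$.

Since $Xf\,Yf>0$ on the punctured axes, we can orient the axes so that all four partial derivatives are negative. On a small chart this gives the signs on $\pm Q$.

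Each involution reverses the sign of one of $Xf$, $Yf$, and therefore exchanges positive half-axes with negative ones. Hence $\Phi$ preserves the positive half-axes, and its eigenvalues are positive.
\end{proof}

\noindent\textbf{Step 2: Passing the saddle.}
Near $0$ the map $\Phi$ has a cross form $T=(A,B)$ with $DT(0)=\operatorname{diag}(\mu,1/\lambda)$. Invariance of the axes gives $A(0,y')=B(x,0)=0$. Choose $\theta<1$ and a small square $\Delta=[-\delta,\delta]^2\subset U$ on which
\[
\|DT\|\leq\theta,\qquad \partial_xA>0,\qquad \partial_{y'}B>0 .
\]
Then $T(\Delta)\subset\Delta$. For $z,z'\in\Delta$, the relation $z'=\Phi(z)$ is equivalent to $(x',y)=T(x,y')$. By the mean value theorem, it implies
\begin{equation}\label{sign}
x'=c\,x\quad\text{and}\quad y=c'y'\qquad\text{for some }c,c'\in(0,\theta].
\end{equation}
A \textbf{run} is a segment of a $\Phi$-orbit contained in $\Delta$. Its length is its number of steps.

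\begin{lemma}\label{run}
On the set of initial points of runs of length $k$, the map $\Phi^k$ has a $C^1$ cross form $T_k=(A_k,B_k):\Delta\to\Delta$. As $k\to\infty$, $T_k\to0$ in the $C^1$ norm.
\end{lemma}

\begin{proof}
Given $(x_0,y_k)\in\Delta$, the equations of a run are
\[
(x_{j+1},y_j)=T(x_j,y_{j+1}),\qquad 0\leq j<k.
\]
They form a fixed point problem for a $\theta$-contraction of $[-\delta,\delta]^{2k}$. The solution is unique and depends in a $C^1$ way on the data. Set $T_k(x_0,y_k)=(x_k,y_0)$. By \eqref{sign}, $|x_j|\leq\theta^j\delta$ and $|y_j|\leq\theta^{k-j}\delta$, so $T_k\to0$ uniformly.

Now differentiate in a direction with $|\dot x_0|,|\dot y_k|\leq1$. The largest modulus $N$ among the derivatives of the unknowns satisfies $N\leq\theta\max(N,1)$, so $N\leq1$. Let $\omega_j$ be the maximum of $|\partial_{y'}A|$ on $\Delta\cap\{|x|\leq\theta^j\delta\}$. Then $\omega_j\to0$, because $A(0,y')=0$. Since $|\dot x_{j+1}|\leq\theta|\dot x_j|+\omega_j$, we obtain
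\[
|\dot x_k|\leq\theta^k+\sum_{j<k}\theta^{k-1-j}\omega_j\longrightarrow0 .
\]
Exchanging $x$ with $y$ and reversing time gives the estimate for $\dot y_0$.
\end{proof}

\noindent\textbf{Step 3: Following a chain.}
The points of $\gamma_i\cap\sd$ form a $\Phi$-orbit that leaves $p_0$ along $W^u$ and returns along $W^s$. By Lemma \ref{quad}, it does so along the positive half-axes. Choose on it a point before $q_i$ and a point after $q_i$,
\[
u_i=(0,b_i),\qquad s_i=\Phi^\ell(u_i)=(a_i,0),\qquad 0<a_i,b_i<\delta .
\]
Moving the points $s_i$ forward, we may use the same $\ell$ for all $i$.

Near $u_i$, the map $\Phi^\ell$ is the composition of the transition maps $\s\to\tau^s\to\s$ along $\gamma_i$, passing through $q_i$. Both are local diffeomorphisms. The first takes $W^u$ to $\widehat{\C^u}$, and the second takes $\C^s$ to $W^s$. So $(R)$ says that $\Phi^\ell(W^u)\pitchfork W^s$ at $s_i$, that is, $\partial y'/\partial y\neq0$ at $u_i$. Hence, for small $\e\in(0,\delta)$, the map $\Phi^\ell$ has a $C^1$ cross form
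\[
E_i:[-\e,\e]^2\to(0,\delta)^2,\qquad E_i(0,0)=(a_i,b_i),
\]
on a compact neighborhood $O_i$ of $u_i$. Take $\e$ so small that the $O_i$ are disjoint and $\Phi^j(O_i)\subset\sd$ for $0\leq j\leq\ell$.

An \textbf{excursion} is an orbit segment of length $\ell$ that starts in some $O_i$. Because $E_i$ has positive components,
\begin{equation}\label{exc}
\text{an excursion lies in $\sd$, starts with $y>0$ and ends with $x>0$.}
\end{equation}

\medskip
\noindent\textbf{Step 4: The horseshoe.}
Let $k$ be large and put $n=2k+\ell$. Let $H_0$ be the set of initial points of runs of length $n$. For $i\geq1$, let $H_i$ be the set of points whose orbit begins with a run of length $k$, followed by an excursion from $O_i$ and by another run of length $k$. These sets are disjoint for large $k$, since $\Phi^k(H_i)\subset O_i$ and $\Phi^k(H_0)\subset\{|y|\leq\theta^k\delta\}$.

On $H_0$, the map $\Phi^n$ has the cross form $P_0=T_n$. For $i\geq1$, consider a segment from $(x,y)\in H_i$ to $(x',y')$, with excursion from $(\xi,\eta)$ to $(\xi',\eta')$. Such segments are exactly the solutions of
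\[
(\xi,y)=T_k(x,\eta),\qquad(\xi',\eta)=E_i(\xi,\eta'),\qquad(x',\eta')=T_k(\xi',y').
\]
For given $(x,y')\in\Delta$, this is a fixed point problem for $w=(\xi,\eta')$:
\[
w=\big(A_k(x,\eta),\,B_k(\xi',y')\big),\qquad\text{where }(\xi',\eta)=E_i(w).
\]
Let $L\geq1$ bound all $\|DE_i\|$. By Lemma \ref{run}, we may assume that $T_k$ and $T_n$ have $C^1$ norm less than $\min(\e,1/(2L))$. The right-hand side is then a $\frac12$-contraction of $[-\e,\e]^2$. Its fixed point is a $C^1$ function of $(x,y')$, and $\|Dw\|\leq\frac12\max(1,\|Dw\|)$ gives $\|Dw\|\leq1$. So $\Phi^n$ has on $H_i$ the cross form
\[
P_i(x,y')=\big(A_k(\xi',y'),\,B_k(x,\eta)\big).
\]
All of $P_0,\dots,P_m$ take values in $\operatorname{int}\Delta$ and have derivative of norm at most $1/2$. This proves (1).

The backward iterates of $u_i$ and the forward iterates of $s_i$ stay on the axes inside $\Delta$. Hence the point $\Phi^{-k}(u_i)\in\gamma_i\cap\sd$ lies in $H_i$, and all its other $\Phi^n$-iterates lie in $H_0$. It therefore belongs to $\Lambda$, which proves (2).

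\medskip
\noindent\textbf{Step 5: No sliding.}
Let $z\in\Lambda\setminus\{p_0\}$. Its full $\Phi$-orbit consists of excursions and of the runs, possibly infinite, into which they cut it. The excursions lie in $\sd$ by \eqref{exc}.

Consider one of the runs. If it follows an excursion, it starts with $x>0$ by \eqref{exc}, and $x$ stays positive along it by \eqref{sign}. Otherwise it is infinite in the past, and \eqref{sign} gives $|x|\leq\theta^j\delta$ for all $j$, so $x=0$. Symmetrically, $y>0$ along the run if it precedes an excursion, and $y=0$ otherwise. The run does not contain the fixed point $p_0$, since $\Phi$ is injective. So it lies in $Q$, and hence in $\sd$ by Lemma \ref{quad}.

Thus the whole $\Phi$-orbit of $z$ lies in $\sd$, and Lemma \ref{cross} joins its points into a crossing orbit. This is the entire orbit of $Z$ through $z$. Indeed, in each time direction it either makes infinitely many excursions, whose durations are bounded below, or ends on an axis and tends to $p_0$. This proves (3). \qed

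\section{Further Directions}\label{further}

The proof does not use $(TC_3)$, and it uses $(TC_2)$ and $(R)$ only along the individual chains. It therefore applies to any finite nonempty family of T-chains along which the two cones meet transversally, whatever the rest of the unstable cone does.

Step 5 does not use transversality at all. This may help in studying chains along which the cones are tangent. The argument says nothing about the orbits that do slide, and their interaction with $\Lambda$, a question raised in \cite{Chains}, is not addressed here.

\begin{thebibliography}{99}

\bibitem{BSS} C. Buzzi, P. Santana and L. V. M. F. Silva, \emph{Homoclinic theorems for piecewise smooth vector fields}, arXiv:2607.09618 (2026).

\bibitem{CJ} A. Colombo and M. R. Jeffrey, \emph{Nondeterministic chaos, and the two-fold singularity in piecewise smooth flows}, SIAM J. Appl. Dyn. Syst. 10 (2011), 423--451.

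\bibitem{F} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

\bibitem{GT} O. M. L. Gomide and M. A. Teixeira, \emph{Generic singularities of 3D piecewise smooth dynamical systems}, arXiv:1702.00613 (2017).

\bibitem{Chains} O. M. L. Gomide and M. A. Teixeira, \emph{Chains in 3D Filippov systems: a chaotic phenomenon}, J. Math. Pures Appl. 159 (2022), 168--195; arXiv:2004.10829.

\bibitem{JC} M. R. Jeffrey and A. Colombo, \emph{The two-fold singularity of discontinuous vector fields}, SIAM J. Appl. Dyn. Syst. 8 (2009), 624--640.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Mo} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.

\bibitem{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967), 353--371.

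\bibitem{Sm} S. Smale, \emph{Diffeomorphisms with many periodic points}, in: Differential and Combinatorial Topology, Princeton University Press, 1965, 63--80.

\bibitem{T} M. A. Teixeira, \emph{Stability conditions for discontinuous vector fields}, J. Differential Equations 88 (1990), 15--29.

\end{thebibliography}

\end{document}
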